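\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{pro}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\vp}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ovl}{\overline}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
DIEDERICH--FORN\AE SS INDEX ONE, GOOD VECTOR FIELDS,\\
AND STEIN NEIGHBORHOOD BASES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.4in}

\noindent{\bf Abstract.} We prove that a smooth bounded pseudoconvex domain in $\C^n$ has Diederich--Forn\ae ss index one if and only if it has Steinness index one. In particular, index one forces the closure to have a Stein neighborhood basis, and so does any index above a threshold that depends only on $n$. Both indices equal one if the domain admits good vector fields in the sense of Boas and Straube. Nothing is assumed about the rank of the Levi form or about the set of points of infinite type.
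\vspace{.4in}

This paper compares the plurisubharmonic functions on the two sides of a pseudoconvex boundary. Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with smooth ($C^\infty$) boundary. Its {\em Diederich--Forn\ae ss index\/} $DF(\Omega)$ is the supremum of the $\eta\in(0,1)$ such that, for some smooth defining function $r$, the function $-(-r)^\eta$ is plurisubharmonic in $\Omega$ near $b\Omega$. It is always positive ([\ref{DF2}]). The {\em Steinness index\/} $S(\Omega)$, introduced by Yum in [\ref{Y1}], is the infimum of the $\eta>1$ such that, for some $r$, the function $r^\eta$ is strictly plurisubharmonic outside $\ovl\Omega$ near $b\Omega$. If $S(\Omega)$ is finite, the domains $\{r<\vp\}$ form a Stein neighborhood basis of $\ovl\Omega$. On worm domains there may be no such basis ([\ref{DF1}]).

Two questions arise, and to our knowledge both have remained open. Does $DF(\Omega)=1$ imply that $\ovl\Omega$ has a Stein neighborhood basis? Does either property follow from the existence of the good vector fields that yield global regularity of the $\bar\partial$-Neumann problem in [\ref{BS}]? Forn\ae ss and Herbig showed that both indices equal one when some defining function is plurisubharmonic at the boundary ([\ref{FH}]). Yum related the two indices on worm domains ([\ref{Y1}]). Harrington deduced $DF(\Omega)=1$ from good vector fields under an additional hypothesis on the set of infinite type points ([\ref{Ha}]). Straube and Sucheston obtained Stein neighborhoods for a class of domains in $\C^2$ with good vector fields ([\ref{SS}], building on [\ref{BF}]). We answer both questions affirmatively, in every dimension.

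Liu and Yum expressed the two indices by differential inequalities in the Levi null directions ([\ref{L}], [\ref{Y1}], [\ref{Y2}]). These differ only in the sign of a parameter. Along a complex curve in the boundary they reduce to linear inequalities that are adjoint to each other. In general, however, they are conditions on Hermitian forms, imposed on a compact set without any useful structure.

Our starting point is the observation of Straube and Sucheston in [\ref{SS}] that a single scalar form, D'Angelo's form $\alpha$, accounts for the entire failure of the conjugate normal to be holomorphic in null directions. It implies that $\alpha$ controls the logarithmic derivative of the Levi polynomial, viewed as a function on $\Omega\times\Omega$. On this product we can use the complex Monge--Amp\`ere operator, and we prove an estimate for it in which the sign no longer matters. That estimate combines B\l ocki's repeated integration by parts ([\ref{Bl}]) with exponential weights in the manner of Agmon ([\ref{A}]). The use of B\l ocki's inequality as a substitute for symmetry goes back to Herbort's work on the pluricomplex Green function ([\ref{He}]).

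All vectors below are of type $(1,0)$. We write $Xu=\sum X_ju_j$, $H_u(X,Y)=\sum u_{j\bar k}X_j\ovl{Y_k}$, and $H_u(X)=H_u(X,X)$, where subscripts on functions denote derivatives. A {\em null vector\/} is a complex tangent vector $X$ at a boundary point with $H_r(X)=0$. For such $X$, the numbers $Xu$ and $H_u(X)$ depend only on the boundary values of $u$. The unit null vectors form a compact set. We denote by $K$ the compact set of boundary points of infinite type.

Given a defining function $r$, choose a smooth field $N$ on $\C^n$ with $Nr=1$ near $b\Omega$, and define the $(1,0)$-form $\alpha_r$ by $\alpha_r(X)=H_r(X,N)$. On null vectors, $\alpha_r$ is D'Angelo's form ([\ref{DA}], [\ref{BS}]). By pseudoconvexity, a null vector $X$ is $H_r$-orthogonal to the complex tangent space, so that
\begin{equation}\label{normal}
H_r(X,Y)=\alpha_r(X)\,\ovl{Yr}\qquad\text{for all } Y\in\C^n .
\end{equation}
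This is the form in which we use the observation from [\ref{SS}]. For a smooth $(1,0)$-form $\lambda=\sum\lambda_j\,dz_j$, set
\[
D\lambda(X)=\sum_{j,k}\frac{\partial\lambda_j}{\partial\bar z_k}X_j\ovl{X_k},
\qquad Q_\lambda(X)=\re D\lambda(X)-|\lambda(X)|^2 .
\]
The Hermitian form $Q_\lambda$ depends concavely on $\lambda$.

\begin{thm}
For a smooth bounded pseudoconvex domain $\Omega\subset\C^n$, each of the following statements implies the other two:
\begin{itemize}
\item[(i)] $DF(\Omega)=1$
\item[(ii)] $S(\Omega)=1$
\item[(iii)] for every $M>0$ there are a defining function $r$ and a smooth $(1,0)$-form $\lambda$ such that
\begin{equation}\label{main}
Q_\lambda(X)>M|\alpha_r(X)|^2
\end{equation}
for all null vectors $X\neq0$ at points of $K$.
\end{itemize}
\end{thm}

\begin{rem}
Changing $r$ changes $\alpha_r$ by a differential, so (iii) is a weak version of the approximate exactness studied in [\ref{SS}]. Remark~\ref{rem2} shows that good vector fields imply it. For $\lambda=\partial\varphi$, positivity of $Q_\lambda$ is McNeal's self-bounded gradient condition ([\ref{Mc}]). An inequality close to (\ref{main}) was derived from (i) by Liu and Straube in [\ref{LS}]. The substance of the theorem is that (iii) implies (i) and (ii).
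\end{rem}

\bigskip

We first derive the boundary formulas that we need. They are known ([\ref{BF}], [\ref{BS}], [\ref{L}], [\ref{Y2}]), and the short proofs serve to fix the signs. Put $\beta_r=D\alpha_r$. Let $X$ be a null vector at $P$, and extend it to a field $Z$ with $Zr=0$ near $P$. The function $H_r(Z)$ is nonnegative on $b\Omega$ and vanishes at $P$. Hence its differential at $P$ is $\gamma\,dr$ with $\gamma$ real. Another choice of $Z$ changes $H_r(Z)$ by $O(|z-P|^2)$, so $\gamma$ depends only on $X$.

Let $b$ be a holomorphic vector field near $P$ with $br(P)\ne0$. In holomorphic coordinates where $b=\partial/\partial z_n$, regard $X$ as constant and take $Z=X-(r_X/r_n)b$. Then $H_r(Z)=r_{X\bar X}-2\re(r_Xr_{n\bar X}/r_n)+O(|z-P|^2)$. Applying $r_n^{-1}\partial/\partial z_n$ and using (\ref{normal}) gives $\gamma=H_{\log br}(X)-|\alpha_r(X)|^2$. For the constant field $b=N(P)$, (\ref{normal}) and $Nr\equiv1$ also give $\ovl{\beta_r(X)}=r_{bX\bar X}-r_{bX}r_{b\bar X}=H_{\log br}(X)$. Thus, for every $b$ as above,
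\begin{equation}\label{beta}
H_{\log br}(X)=\beta_r(X)=\gamma+|\alpha_r(X)|^2\in\mathbb R .
\end{equation}
From (\ref{normal}) and (\ref{beta}) we obtain, for real $h$ and null $X$,
\begin{equation}\label{change}
\alpha_{e^hr}(X)=\alpha_r(X)+Xh,\qquad \beta_{e^hr}(X)=\beta_r(X)+H_h(X).
\end{equation}

Now let $\eta>0$, $\eta\neq1$, and $s=\eta/(1-\eta)$. Consider $u=-(-r)^\eta$ in $\Omega$ if $\eta<1$, and $u=r^\eta$ outside $\ovl\Omega$ if $\eta>1$. We claim that if $u$ is plurisubharmonic near $b\Omega$, then
\begin{equation}\label{crit}
s\beta_r(X)+s^2|\alpha_r(X)|^2\le0\qquad\text{for all null vectors }X\neq0,
\end{equation}
and that $u$ is strictly plurisubharmonic near $b\Omega$ if (\ref{crit}) is strict. At a point $z$ on the normal through $P\in b\Omega$, write a vector as $Y=X-(Xr)N+\zeta rN$, with $X$ complex tangent at $P$ and $\zeta\in\C$. Taylor expansion gives
\[
\frac{H_u(Y)}{\eta|r|^{\eta-1}}=H_r(X)|_P+r\,q(X,\zeta)+O(r^2)(|X|^2+|\zeta|^2),
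\]
where $q(X,\zeta)=\gamma(X)+2\re(\bar\zeta\alpha_r(X))+(\eta-1)|\zeta|^2$, and $\gamma(X)$ is a continuous Hermitian form that agrees with $\gamma$ on null vectors. For null $X$, the extreme value of $q$ in $\zeta$ is $\beta_r(X)+s|\alpha_r(X)|^2$. It is a maximum if $\eta<1$ and a minimum if $\eta>1$. This proves the first claim. The second follows by compactness, since $H_r(X)|_P\geq0$.

Fix $R$ with $R-|z|^2\ge1$ on $\ovl\Omega$, and set $\lambda^0=-\partial\log(R-|z|^2)$. Then $Q_{\lambda^0}(X)\ge|X|^2/R$. If (\ref{crit}) holds, then $Q_{-s\alpha_r/2}\ge s^2|\alpha_r|^2/4$ on null vectors. By concavity, the average $\lambda$ of $-s\alpha_r/2$ and $\lambda^0$ satisfies
\begin{equation}\label{easy}
Q_\lambda(X)>\frac{s^2}{8}|\alpha_r(X)|^2\qquad\text{for all null vectors }X\ne0 .
\end{equation}
Since $|s|\to\infty$ as $\eta\to1$, each of (i) and (ii) implies (iii).

Next we show that if (iii) holds, then it holds with $b\Omega$ in place of $K$. We use Catlin's theorem ([\ref{C}]) that each point $P$ of finite type is the center of a ball $B$, of radius $\varrho$ say, with the following property. For every $A$ there is a smooth function $v$ near $\ovl B\cap b\Omega$, $0\le v\le1$, with $H_v\ge A|\cdot|^2$ on $\ovl B\cap b\Omega$. Let $\Theta$ be smooth and convex, zero on $(-\infty,-2]$, positive elsewhere, with $\Theta(1)=1$. The function $\Theta(v-4|z-P|^2/\varrho^2)$ extends by zero to a neighborhood of $b\Omega$. For large $A$ its Hessian is nonnegative on $b\Omega$, and as large as we wish at the boundary points within $\varrho/2$ of $P$.

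Inequality (\ref{main}) persists over a neighborhood $O$ of $K$. By averaging finitely many of the functions just built, we obtain $u$ with $0\le u\le1$ and $H_u\ge0$ on $b\Omega$, and with $H_u$ as large as we wish on $b\Omega\setminus O$. The form $\lambda^1=-\partial\log(2-u)$ has $Q_{\lambda^1}\ge H_u/2$ on $b\Omega$. So $(\lambda+\lambda^1)/2$, extended to $\C^n$ by a cutoff, satisfies (\ref{main}) with $M/2$ at all boundary points.

In view of the criterion (\ref{crit}), it now suffices to prove the following.

\medskip
\noindent$(*)$\quad{\em Suppose that $0<a<1/4$ and that $-(-\rho)^{4a}$ is plurisubharmonic in $\Omega$ near $b\Omega$ for some defining function $\rho$. Given a real number $s\ne0$, set
\begin{equation}\label{const}
m=2+\frac{|s|+2}{a},\qquad t=(50n+1)m,\qquad M=32t^2 .
\end{equation}
If some $r$ and $\lambda$ satisfy (\ref{main}) with this $M$ for all null vectors $X\neq0$, then some defining function satisfies (\ref{crit}) strictly.}
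\medskip

The analytic tool for $(*)$ is a weighted estimate for envelopes. Let $W\subset\C^d$ be a bounded open set that carries a negative continuous plurisubharmonic function $\varphi$ tending to zero at $bW$. Let $\Psi\in C(\ovl W)\cap C^\infty(W)$ be plurisubharmonic. Assume that a smooth $(1,0)$-form $\hat\lambda$, a smooth real function $G$, and a constant $c>0$ satisfy
\begin{equation}\label{hyp}
Q_{\hat\lambda}(X)+H_\Psi(X)\ge|XG|^2+c|X|^2\qquad\text{on }W,\quad X\in\C^d .
\end{equation}
Let $\chi:W\to[0,1]$ be continuous with compact support, and let $V$ be the largest plurisubharmonic function below $\Psi-\chi$. We will show that, with $\omega=\ddb|z|^2$,
\begin{equation}\label{MA}
\int_We^{2G}(\Psi-V)^{d+1}\omega^d\le\frac{(d+1)!}{(2c)^d}\int_{\operatorname{supp}\chi}e^{2G}(\ddb V)^d .
\end{equation}

The functions $\Psi-1$ and $\Psi+A\varphi$, for large $A$, lie below $V$. So $\chi\le\Psi-V\le1$, and $\Psi-V$ tends to zero at $bW$. Walsh's translation argument ([\ref{W}]) then shows that $V$ is continuous. Fix $\vp>0$, let $V_j\geq V$ be the standard regularizations of $V$, and put $w=\max(\Psi-V_j-\vp,0)$. For large $j$ this is a Lipschitz function, bounded by one and supported in a fixed compact subset of $W$.

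For $2\le k\le d+1$ consider the closed positive form $T=\omega^{k-2}\wedge(\ddb V_j)^{d-k+1}$, and write $\langle f,g\rangle=\re(i\partial f\wedge\bar\partial g\wedge T)$. Set $y=w^{k/2}$ and $F=e^Gy$. We identify Hermitian forms with real $(1,1)$-forms, so that $Q_{\hat\lambda}=\re(-i\bar\partial\hat\lambda)-i\hat\lambda\wedge\ovl{\hat\lambda}$. Stokes' theorem for $F^2\hat\lambda\wedge T$ and the Cauchy--Schwarz inequality give
\[
\int F^2Q_{\hat\lambda}\wedge T\le\int\langle F,F\rangle .
\]
A second integration by parts gives, because $2(k-1)/k\ge1$,
\begin{align*}
\frac k2\int e^{2G}w^{k-1}\,\ddb(V_j-\Psi)\wedge T
&=\int e^{2G}\Big(\frac{2(k-1)}k\langle y,y\rangle+2y\langle G,y\rangle\Big)\\
&\ge\int\langle F,F\rangle-\int F^2\langle G,G\rangle .
\end{align*}
Combining these two inequalities with (\ref{hyp}), we find
\begin{align*}
c\int e^{2G}w^k\omega\wedge T\le{}&\frac k2\int e^{2G}w^{k-1}\,\ddb V_j\wedge T\\
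&+\int e^{2G}w^{k-1}\Big(w-\frac k2\Big)\ddb\Psi\wedge T .
\end{align*}
The last integral is nonpositive, since $w\le1$. Using this for $k=d+1,\dots,2$ in turn yields
\[
\int e^{2G}w^{d+1}\omega^d\le\frac{(d+1)!}{(2c)^d}\int e^{2G}w\,(\ddb V_j)^d .
\]
By [\ref{BT}], the measures $(\ddb V_j)^d$ converge weakly to $(\ddb V)^d$, and this measure vanishes on the open set $\{V<\Psi-\chi\}$. Hence $(\Psi-V)(\ddb V)^d=\chi\,(\ddb V)^d$. Letting $j\to\infty$ and then $\vp\to0$ proves (\ref{MA}).

We turn to the proof of $(*)$. From now on $r$ and $\lambda$ are as in its hypothesis, $\alpha=\alpha_r$, $\beta=\beta_r$, and $\delta=|r|$. Positive constants $c,C$ may depend on all of these data, but not on the large parameter $\ell$ introduced below. For a vector $X$ at a point of $\Omega$, put
\[
\|X\|^2=|X|^2+\frac{|H_r(X)|}{\delta}+\frac{|Xr|^2}{\delta^2}.
\]
Up to bounded factors, this quantity does not depend on the defining function. We need three estimates on $\Omega$.

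First, there is a smooth function $\psi<0$ on $\Omega$ with
\begin{equation}\label{psi}
|\psi|\le C\delta^a,\qquad H_\psi(X)\ge c\,\delta^a\|X\|^2 .
\end{equation}
Indeed, composing with a convex increasing function, we obtain a smooth negative plurisubharmonic $\psi_0$ on $\Omega$ that equals $-(-\rho)^{4a}$ near $b\Omega$. Put $u=-\log(-\psi_0)$ and $v=-\log(R-|z|^2)$. Then $H_u\ge|\partial u|^2$ and $H_v\ge|\partial v|^2$, so $\psi=-e^{-(u+v)/4}$ satisfies $H_\psi\ge|\psi|H_{u+v}/8$. Near $b\Omega$ we have
\[
H_u(X)=4a\Big(\frac{H_\rho(X)}{|\rho|}+\frac{|X\rho|^2}{\rho^2}\Big)\ge16a^2\frac{|X\rho|^2}{\rho^2},
\]
and (\ref{psi}) follows.

Second, (\ref{main}) extends to the interior in the form
\begin{equation}\label{ext}
Q_\lambda(X)+CH_\psi(X)\ge M|\alpha(X)|^2+c|X|^2\qquad\text{on }\Omega,\quad X\in\C^n .
\end{equation}
Otherwise there are unit vectors $X^k$, at points of $\Omega$, that violate this with $C=k$ and $c=1/k$. Then $H_\psi(X^k)\to0$. By (\ref{psi}), a subsequence converges to a null vector at a boundary point, and this vector violates (\ref{main}).

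Third, (\ref{normal}) has a stable version. In $\Omega$ near $b\Omega$, for all $X,Y\in\C^n$,
\begin{equation}\label{stable}
|H_r(X,Y)-\alpha(X)\ovl{Yr}|\le C\delta^{1/2}\|X\|\,|Y| .
\end{equation}
To see this, write $X^\top=X-(Xr)N$. The left side is at most $|H_r(X^\top,Y^\top)|+C|Xr||Y|$. On $\ker\partial r$ the form $H_r+C\delta|\cdot|^2$ is semidefinite, and its value at $X^\top$ is $O(\delta\|X\|^2)$. So (\ref{stable}) follows from the Cauchy--Schwarz inequality.

We can now set up (\ref{hyp}) on pairs of nearby points, with $d=2n$. Let $\iota=\pm1$ be the sign of $s$. For large $\ell$, put
\[
\kappa=\ell^{-m},\qquad\sigma=\ell^{-3m},\qquad\vp=\ell^{-4m},
\]
\[
W=\{(z,z')\in\Omega\times\Omega:\ |z'-z|<\sigma\}.
\]
We may take $\varphi=\max(\psi(z),\psi(z'),|z'-z|^2-\sigma^2)$. Writing $\nu=z'-z$, consider the Levi polynomial
\[
\Phi(z,z')=r(z)+\sum_jr_j(z)\nu_j+\frac12\sum_{j,k}r_{jk}(z)\nu_j\nu_k .
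\]
Let $\hat X=(X,X')$ be a vector at $(z,z')$. Expressions in $X$ are evaluated at $z$, and those in $X'$ at $z'$. Taylor expansion gives, on $W$,
\begin{align*}
2\re\Phi&=r(z)+r(z')+O(\sigma^2),\\
\hat X\Phi&=X'r-H_r(X',\nu)+O(\sigma^2|\hat X|),\\
\hat X\ovl\Phi&=Xr+H_r(X,\nu)+O(\sigma^2|\hat X|).
\end{align*}

Suppose that $\vp/\ell\le|\Phi|\le\vp\ell$. Then $\sigma^2/|\Phi|\to0$ as $\ell\to\infty$. By the first line, $\delta(z)+\delta(z')\le(2+o(1))|\Phi|$. By the definition of $\Phi$, it follows that $|\nu r|\le4|\Phi|$ at both $z$ and $z'$. Moreover, at both points,
\[
\frac{\delta+\sigma\delta^{1/2}}{|\Phi|}\le C\Big(\frac\delta{|\Phi|}\Big)^{1/2}\le C\Big(\frac{\ell\delta}\vp\Big)^{a/2}.
\]
Insert (\ref{stable}) into the other two lines and use (\ref{psi}). The result is
\begin{equation}\label{logPhi}
\begin{split}
\big|\hat X\log|\Phi|\big|^2\le{}&16\big(|\alpha(X)|^2+|\alpha(X')|^2\big)\\
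&+C(\ell/\vp)^a\big(H_\psi(X)+H_\psi(X')\big)+o(1)|\hat X|^2 .
\end{split}
\end{equation}

Choose a smooth function $g$ on $\mathbb R$ with $|g'|\le1$, equal to $\frac12\log\ell$ on $(-\infty,\frac15\log\ell]$ and to $0$ on $[\frac45\log\ell,\infty)$. Set
\[
G=t\,g\big(\iota\log(|\Phi|/\vp)\big),\qquad
\Psi=C_1(\ell/\vp)^a\big(\psi(z)+\psi(z')\big),
\]
and let $\hat\lambda$ be the average of the pullbacks of $\lambda$ from the two factors. The function $G$ is smooth, and its differential is supported where (\ref{logPhi}) holds. Also $Q_{\hat\lambda}(\hat X)\ge\frac12(Q_\lambda(X)+Q_\lambda(X'))$. Since $M/2=16t^2$, (\ref{ext}) and (\ref{logPhi}) give (\ref{hyp}) for all large $\ell$, with $C_1$ and $c$ independent of $\ell$. Only $|\hat XG|$ enters here, which is why both signs of $s$ can be treated.

To choose $\chi$, we parametrize certain pairs by a boundary point and a short transversal vector. For $b\in\C^n$ write $\mu=\mu(z,b)=br(z)$, and let
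\[
\mathcal B=\{(z,b)\in b\Omega\times\C^n:\ |b|\le\sigma/2,\ \ \mu\in[\vp/\ell,\vp\ell]\},
\]
\[
\Gamma(z,b)=\big(z-\kappa b,\ z+(i-\kappa)b\big).
\]
Thus $\mu$ is real on $\mathcal B$, and $\Gamma$ is complex linear. For $(z,b)\in\mathcal B$, the value of $r$ at either component of $\Gamma(z,b)$ is $-2\kappa\mu+O(\sigma^2)$, and $\sigma^2=o(\kappa\mu)$. Consequently the ball of radius $4\sigma^2$ about $\Gamma(z,b)$ lies in $W$, and on this ball
\begin{equation}\label{ball}
|\Phi|=(1+o(1))\mu,\qquad|\Psi|\le C(\ell^2\kappa)^a=C\ell^{-|s|-2}.
\end{equation}
Take $\chi$ equal to one within distance $\sigma^2$ of $\Gamma(\mathcal B\cap\{\mu=\vp\ell^\iota\})$, and supported within distance $2\sigma^2$ of this set. Let $V$ be the corresponding envelope.

By (\ref{ball}), $G=0$ on the support of $\chi$, and $|V|\le2$ within distance $\sigma^2$ of that support. Cover the support by $O(\sigma^{-8n})$ balls of radius $\sigma^2/2$ centered in it. By the Chern--Levine--Nirenberg inequality, which is invariant under dilations, $(\ddb V)^{2n}$ gives bounded mass to each ball. So the right side of (\ref{MA}) is $O(\sigma^{-8n})=O(\ell^{24mn})$.

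On the other hand, if $\mu=\vp$, then $e^{2G}=\ell^t$ on the ball of radius $\sigma^2$ about $\Gamma(z,b)$. Hence the mean value of $(\Psi-V)^{2n+1}$ over this ball is at most $C\ell^{48mn-t}=C\ell^{-(2n+1)m}$. Let $\widetilde V$ be the standard regularization of $V$ at scale $\sigma^2$, and put $U=\widetilde V\circ\Gamma$. This function is smooth, plurisubharmonic and nonpositive in a neighborhood of $\mathcal B$ in $\C^{2n}$. By the choice of $\chi$, H\"older's inequality and (\ref{ball}), it satisfies, on $\mathcal B$,
\begin{equation}\label{U}
U\le-1\quad\text{where }\mu=\vp\ell^\iota,\qquad
U\ge-C\ell^{-|s|-2}\quad\text{where }\mu=\vp .
\end{equation}

It remains to turn $U$ into a defining function. We do this by maximizing over $b$, and for that we need local sections of $\mathcal B$ that behave like holomorphic ones in null directions. Let $(P,b^0)\in\mathcal B$ and $\mu_0=\mu(P,b^0)$. The linear form
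\[
L(X)=\mu_0\alpha(X)-\sum_{j,k}r_{jk}(P)\,b^0_jX_k
\]
satisfies $|L(X)||N(P)|\le C_0|b^0||X|$, with $C_0$ depending only on $r$ and $N$. Put $A=2C_0^2$ and $p(z,b)=|b|^2e^{-A|z|^2}$. Define a holomorphic affine vector field by
\[
\tilde b(P+X)=b^0+L(X)N(P)+A\Big(\sum_j\ovl{P_j}X_j\Big)\big(b^0-\mu_0N(P)\big).
\]
The complex Hessian of $p(z,\tilde b(z))$ at $P$ is
\begin{equation}\label{pen}
e^{-A|P|^2}\Big(\Big|L(X)-A\mu_0\sum_j\ovl{P_j}X_j\Big|^2|N(P)|^2-A|b^0|^2|X|^2\Big)\le C\mu_0^2|X|^2 .
\end{equation}

Near $P$, write $\tilde br=\tilde\mu e^{i\vartheta}$, with $\tilde\mu>0$ and $\vartheta(P)=0$. Let $X$ be a null vector at $P$. Then $X(\tilde br)=\mu_0\alpha(X)$ by the choice of $L$, and $X(\ovl{\tilde br})=\mu_0\alpha(X)$ by (\ref{normal}). Together with (\ref{beta}), this gives
\begin{equation}\label{jet}
X\vartheta=0,\quad H_\vartheta(X)=0,\quad X\log\tilde\mu=\alpha(X),\quad H_{\log\tilde\mu}(X)=\beta(X).
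\end{equation}
The field $b(z)=e^{-i\vartheta(z)}\tilde b(z)$ has $\mu(z,b(z))=\tilde\mu(z)>0$. By (\ref{jet}), it has the same value, first derivatives and Laplacian at $P$ as $\tilde b$ along the complex line $P+\C X$.

Set $\tau=\ell^{-|s|-1}$ and define
\[
E(z,b)=U(z,b)-\sigma^{-2}p(z,b)-\tau(R-|z|^2),
\]
\[
f(z)=\max\big\{(\vp/\mu)^sE(z,b):\ (z,b)\in\mathcal B\big\},\qquad z\in b\Omega .
\]
The function $f$ is negative and upper semicontinuous. By (\ref{U}), the quantity being maximized is at least $-C\tau$ at $b=\vp N(z)$. It is at most $-c\,\ell^{-|s|}=-c\,\ell\tau$ where $\mu=\vp\ell^\iota$ or $|b|=\sigma/2$, and at most $-\ell^{|s|}\tau$ where $\mu=\vp\ell^{-\iota}$. So for large $\ell$, every maximizing vector $b^0$ at a point $P$ has $|b^0|<\sigma/2$ and $\vp/\ell<\mu_0<\vp\ell$.

The section $b(z)$ through such a vector therefore stays in $\mathcal B$ for $z\in b\Omega$ near $P$. Hence the smooth function
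\[
f_P(z)=(\vp/\tilde\mu(z))^sE(z,b(z))
\]
satisfies $f_P\le f$ on $b\Omega$ near $P$, with equality at $P$. In particular, $f$ is continuous. For a null vector $X$ at $P$, the Hessian of $E(z,b(z))$ on $X$ equals that of $E(z,\tilde b(z))$. Since $U$ is plurisubharmonic, (\ref{pen}) shows that it is at least
\[
(\tau-C\mu_0^2\sigma^{-2})|X|^2\ge(\tau-C\ell^{2-2m})|X|^2 .
\]
This is positive for $X\neq0$ and large $\ell$, and we now fix such an $\ell$. By (\ref{jet}), this positivity says that $\Lambda f_P(X)>0$, where
\[
\Lambda u(X)=H_u(X)+2s\re\big(\ovl{\alpha(X)}\,Xu\big)+\big(s\beta(X)+s^2|\alpha(X)|^2\big)u .
\]

We smooth $f$ by Richberg's method ([\ref{R}]). By compactness of the set of unit null vectors, $\Lambda f_P$ has a positive lower bound on those that lie over a small closed ball $\ovl{B_P}$ centered at $P$. Replace $f_P$ by $f_P-e_1|z-P|^2+e_2$, with $0<e_2\ll e_1\ll1$. The new function is still negative on $\ovl{B_P}$ and still has such a lower bound. On $b\Omega$ it exceeds $f$ near $P$ and is smaller than $f$ on the sphere bounding $B_P$. Choose finitely many of these functions, $f_1,\dots,f_k$, so that at every boundary point one of them exceeds $f$.

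Their regularized maximum $\tilde f$, formed with a sufficiently small parameter, is smooth and negative on $b\Omega$. The regularized maximum is a convex function of its arguments, with partial derivatives $\pi_j\ge0$ of sum one, and $\tilde f-\sum\pi_jf_j$ tends to zero uniformly with the parameter. Thus $\Lambda\tilde f\ge\sum\pi_j\Lambda f_j-o(1)>0$ on all unit null vectors.

Finally, extend $h=s^{-1}\log(-\tilde f)$ smoothly to $\C^n$, and put $\tilde r=e^hr$. By (\ref{change}),
\[
\Lambda\tilde f(X)=\tilde f\cdot\big(s\beta_{\tilde r}(X)+s^2|\alpha_{\tilde r}(X)|^2\big)
\]
for null $X$. Since $\tilde f<0$, the defining function $\tilde r$ satisfies (\ref{crit}) strictly. This establishes $(*)$, and with it the theorem.

\bigskip

\begin{rem}\label{rem2}
Two of the results announced at the beginning remain to be derived. The first uses that the constants in (\ref{const}) depend on the domain only through $n$ and $a$. The second uses the freedom to take a form $\lambda$ in (iii) that is not a differential.

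\begin{pro}
Let $\Omega\subset\C^n$ be a smooth bounded pseudoconvex domain with defining function $\rho$.

\noindent a)~~If $DF(\Omega)>1-10^{-5}/n$, then
\[
S(\Omega)-1\le10^5n\,\big(1-DF(\Omega)\big).
\]

\noindent b)~~Assume that for every $\vp>0$ there is a smooth $(1,0)$ vector field $Y$ near $K$ such that, on $K$, we have $Y\rho\ne0$ and
\begin{equation}\label{good}
|\arg Y\rho|<\vp,\qquad|\partial\rho([Y,\partial/\partial\bar z_j])|<\vp\,|Y\rho|,\quad1\le j\le n .
\end{equation}
Then $DF(\Omega)=S(\Omega)=1$.
\end{pro}

The constant in a) is certainly not optimal. The linear dependence on $1-DF(\Omega)$ is optimal, because worm domains with small winding satisfy $1/DF+1/S=2$ ([\ref{Y1}]). The vector fields of [\ref{BS}] satisfy (\ref{good}). Hence b) also applies under each of the four equivalent conditions in the theorem of [\ref{SS}]. In those papers $|Y\rho|$ is bounded above and below independently of $\vp$; we do not need this.

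\begin{cor}
If $\Omega$ satisfies the hypothesis of a) or of b), then it has a defining function $r$ such that $\{r<\vp\}$ is strictly pseudoconvex for all small $\vp>0$. In particular, $\ovl\Omega$ has a Stein neighborhood basis.
\end{cor}

The corollary holds because $S(\Omega)$ is finite in both cases.

To prove a), let $-(-r)^\eta$ be plurisubharmonic near $b\Omega$, with $x=10^5n(1-\eta)<1$. Then $\eta>1/2$, so we may take $a=1/8$ in $(*)$. The exponent $1+x$ corresponds to $s=-1-1/x$, and $2<|s|<2/x$. Therefore $m=8|s|+18\le34/x$ and
\[
16t\le\frac{16\cdot51\cdot34\,n}{x}<\frac{\eta}{1-\eta}.
\]
By (\ref{easy}), applied with $\eta/(1-\eta)$ in place of $s$, inequality (\ref{main}) holds on all nonzero null vectors with $M=32t^2$. So $(*)$ gives $S(\Omega)\le1+x$. Now let $\eta$ tend to $DF(\Omega)$.

To prove b), we verify (iii). Write $Y\rho=e^{h+i\vartheta}$ near $K$, with $|\vartheta|<\vp$ on $K$. Extend $h$ and $\vartheta$ from a smaller neighborhood to smooth real functions on $\C^n$, and put $r=e^{-h}\rho$. Let $X$ be a null vector at a point of $K$. By (\ref{normal}) and (\ref{good}),
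\[
\ovl X(Y\rho)=\big(\ovl{\alpha_\rho(X)}+O(\vp|X|)\big)Y\rho,
\]
with a constant depending only on $n$. In view of (\ref{change}), this says that $i\ovl X\vartheta=\ovl{\alpha_r(X)}+O(\vp|X|)$.

Given $M$, set $B=8M$ and $\lambda=iB\vartheta\alpha_r$. Since $D\alpha_r(X)$ is real by (\ref{beta}), we obtain, for $B\vp^2\le1/4$,
\begin{align*}
Q_\lambda(X)&=B\re\big(i\,(\ovl X\vartheta)\,\alpha_r(X)\big)-B^2\vartheta^2|\alpha_r(X)|^2\\
&\ge\frac B4|\alpha_r(X)|^2-C_nB\vp^2|X|^2 .
\end{align*}
If also $C_nB\vp^2<1/R$, then $(\lambda+\lambda^0)/2$ satisfies (\ref{main}) over $K$. So (iii) holds, and b) follows from the theorem.
\end{rem}

\bigskip\bigskip

\centerline{REFERENCES}

\begin{enumerate}
\item\label{A}
Shmuel Agmon: Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations, Mathematical Notes {\bf 29}, Princeton Univ.\ Press, 1982.

\item\label{BF}
Eric Bedford and John Erik Forn\ae ss: Domains with pseudoconvex neighborhood systems, Invent.\ Math.\ {\bf 47} (1978), 1--27.

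\item\label{BT}
Eric Bedford and B.\,A.\ Taylor: A new capacity for plurisubharmonic functions, Acta Math.\ {\bf 149} (1982), 1--40.

\item\label{Bl}
Zbigniew B\l ocki: Estimates for the complex Monge--Amp\`ere operator, Bull.\ Polish Acad.\ Sci.\ Math.\ {\bf 41} (1993), 151--157.

\item\label{BS}
Harold P.\ Boas and Emil J.\ Straube: De Rham cohomology of manifolds containing the points of infinite type, and Sobolev estimates for the $\bar\partial$-Neumann problem, J.\ Geom.\ Anal.\ {\bf 3} (1993), 225--235.

\item\label{C}
David W.\ Catlin: Global regularity of the $\bar\partial$-Neumann problem, Proc.\ Sympos.\ Pure Math.\ {\bf 41} (1984), 39--49.

\item\label{DA}
John P.\ D'Angelo: Several Complex Variables and the Geometry of Real Hypersurfaces, CRC Press, 1993.

\item\label{DF1}
Klas Diederich and John Erik Forn\ae ss: Pseudoconvex domains: an example with nontrivial Nebenh\"ulle, Math.\ Ann.\ {\bf 225} (1977), 275--292.

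\item\label{DF2}
Klas Diederich and John Erik Forn\ae ss: Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions, Invent.\ Math.\ {\bf 39} (1977), 129--141.

\item\label{FH}
John Erik Forn\ae ss and Anne-Katrin Herbig: A note on plurisubharmonic defining functions in $\C^n$, Math.\ Ann.\ {\bf 342} (2008), 749--772.

\item\label{Ha}
Phillip S.\ Harrington: The Diederich--Forn\ae ss index and good vector fields, Amer.\ J.\ Math.\ {\bf 141} (2019), 1399--1420.

\item\label{He}
Gregor Herbort: The pluricomplex Green function on pseudoconvex domains with a smooth boundary, Internat.\ J.\ Math.\ {\bf 11} (2000), 509--522.

\item\label{L}
Bingyuan Liu: The Diederich--Forn\ae ss index I: for domains of non-trivial index, Adv.\ Math.\ {\bf 353} (2019), 776--801.

\item\label{LS}
Bingyuan Liu and Emil J.\ Straube: Diederich--Forn\ae ss index and global regularity in the $\bar\partial$-Neumann problem: domains with comparable Levi eigenvalues, arXiv:2207.14197.

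\item\label{Mc}
Jeffery D.\ McNeal: A sufficient condition for compactness of the $\bar\partial$-Neumann operator, J.\ Funct.\ Anal.\ {\bf 195} (2002), 190--205.

\item\label{R}
Rolf Richberg: Stetige streng pseudokonvexe Funktionen, Math.\ Ann.\ {\bf 175} (1968), 257--286.

\item\label{SS}
Emil J.\ Straube and Marcel K.\ Sucheston: Plurisubharmonic defining functions, good vector fields, and exactness of a certain one form, Monatsh.\ Math.\ {\bf 136} (2002), 249--258.

\item\label{W}
John B.\ Walsh: Continuity of envelopes of plurisubharmonic functions, J.\ Math.\ Mech.\ {\bf 18} (1968), 143--148.

\item\label{Y1}
Jihun Yum: On the Steinness index, J.\ Geom.\ Anal.\ {\bf 29} (2019), 1583--1607.

\item\label{Y2}
Jihun Yum: CR-invariance of the Steinness index, Math.\ Z.\ {\bf 297} (2021), 1043--1056.
\end{enumerate}

\end{document}
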